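\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\def\e{\mathrm{e}}
\def\d{{\rm d}}
\def\one{\mathbf 1}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\hP{\widehat{\mathbb{P}}}
\def\hE{\widehat{\mathbb{E}}}
\def\cL{\mathcal{L}}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}
\def\scrL{\mathscr{L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Growth-fragmentation in the critical space]{Asynchronous exponential growth of the growth-fragmentation equation\\ in the critical weighted space}
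\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the convergence in operator norm of the rescaled growth-fragmentation semigroup in $L^1(\phi)$, where $\phi$ is the dual Perron eigenfunction. We prove that it holds, at an exponential rate, under the assumptions of Bernard and Gabriel, who left this question open. We then give necessary and sufficient conditions. For a nondecreasing fragmentation rate $B$ and any kernel, the condition is $\int^\infty\frac{\d x}{xB(x)}<\infty$. For power-like kernels we need no monotonicity, and the convergence is also uniform for some rates that vanish at infinity. We also identify the nonnegative solutions that converge exponentially fast. The proofs rest on two-sided estimates of the time that a typical fragment needs to come down from a large size.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the \emph{growth-fragmentation equation}
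\be\label{eq:GF}
\left\{\begin{array}{l}
\displaystyle\partial_tf(t,x)+\partial_x\big(\tau(x)f(t,x)\big)+B(x)f(t,x)=\int_0^1B\Big(\frac xz\Big)f\Big(t,\frac xz\Big)\frac{\wp(\d z)}z,
\vspace{2mm}\\
(\tau f)(t,0)=0,\qquad f(0,x)=f^{\rm in}(x),
\end{array}\right.
\ee
posed for $t,x>0$. It describes particles, such as cells or polymers, whose size $x$ increases at speed $\tau(x)$ and which break at rate $B(x)$. The measure $\wp$ counts the fragments according to their relative size. We write $\wp_\alpha=\int_0^1z^\alpha\wp(\d z)$, and we make the following assumptions throughout.

\begin{itemize}
\item[\bf(H$\tau$)] The function $\tau:(0,\infty)\to(0,\infty)$ is continuous, $1/\tau\in L^1(0,1)$, and $\tau(x)\leq\tau_1\max(1,x)$ for some $\tau_1>0$.
\smallskip
\item[\bf(H$B$)] The function $B:(0,\infty)\to[0,\infty)$ is continuous and bounded on $(0,1)$, its support is connected, and $xB(x)/\tau(x)\to\infty$ as $x\to\infty$.
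\smallskip
\item[\bf(H$\wp$)] The kernel $\wp$ is a finite positive measure on $(0,1)$ with $\wp_1=1$.
\smallskip
\item[\bf(Hm)] Either $\wp$ has a nonzero absolutely continuous part, or there are $x_*>0$ and $z_*\in(0,1)\cap\supp\wp$ such that $B(x_*)>0$ and $\tau(z_*x_*)\neq z_*\tau(x_*)$.
\end{itemize}
The mixing condition {\bf(Hm)} is a variant of~\cite[Assumption~3]{VW}. It rules out oscillations like those studied in~\cite{BDG}.

The expected behavior is $f(t,x)\sim\e^{\lambda t}\langle f^{\rm in},\phi\rangle G(x)$, where $\langle f,g\rangle=\int_0^\infty fg$ and $(\lambda,G,\phi)$ are the Perron eigenelements. With the notation
\[Kg(x)=\int_0^1g(zx)\,\wp(\d z),\qquad \cL g=\tau g'+B\,(Kg-g),\]
they solve
\be\label{eq:Perron}
\cL\phi=\lambda\phi,\qquad\cL^*G=\lambda G,\qquad G,\phi\geq0,\qquad\langle G,1\rangle=\langle G,\phi\rangle=1.
\ee
We set $T_tf^{\rm in}=\e^{-\lambda t}f(t,\cdot)$ and $Pf=\langle f,\phi\rangle G$. We write $L^1(\psi)$ for $L^1((0,\infty),\psi\,\d x)$, and $L^1_\alpha$ when $\psi(x)=(1+x)^\alpha$. The projection $P$ is defined on no weighted $L^1$ space larger than $L^1(\phi)$, so we call this space \emph{critical}.

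\medskip

Relative entropy gives $T_tf\to Pf$ in $L^1(\phi)$ without a rate~\cite{MMP}. Exponential convergence in operator norm was obtained in higher moment spaces by Mischler and Scher~\cite{MS}. Bernard and Gabriel~\cite{BG2} proved it for $x^{\gamma_0}\lesssim B(x)\lesssim x^{\gamma_1}$ at infinity, with $\gamma_0>0$. They assume that $\wp$ is absolutely continuous, or that $\tau$ is constant and $\wp$ is compactly supported in $(0,1)$. Their result holds in $L^1_\alpha$ for
\be\label{eq:threshold}
\alpha>\max(1,\underline\alpha+2\gamma_1-2\gamma_0),\qquad\text{where }\underline\alpha=\inf\{r:\wp_r<\infty\}.
\ee
In their setting $L^1(\phi)=L^1_1$, and they ask whether this endpoint can be reached. They had shown in~\cite{BG1} that uniform convergence in $L^1(\phi)$ fails for a class of coefficients where $B$ is constant for large sizes.

The assumptions on the coefficients have since been much relaxed, through Harris-type theorems~\cite{BCGM,CGY}, quasi-stationary distributions~\cite{VW} and weak compactness~\cite{MKB}. These works use a weight that dominates $\phi$. For instance the exponent is larger than one in~\cite{CGY,MKB}, and the space $L^1_1$ is reached in~\cite{MK} by adding mass loss or death. To our knowledge, no necessary and sufficient condition for uniform convergence in the critical space has been given. Finding such conditions is our purpose.

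\medskip

Our starting point is the following statement. It is essentially known~\cite{DG,CGY,VW}. We include a proof because our hypotheses differ slightly from those of these references.

\begin{theorem}\label{th:Perron}
Problem~\eqref{eq:Perron} has a solution such that $\lambda>0$, $\phi$ is continuous and positive on $[0,\infty)$, $\phi(x)\leq C(1+x^2)$, and $G\in L^1_\alpha$ for all $\alpha$. The family $(T_t)_{t\geq0}$ is a $C_0$-semigroup of positive contractions on $L^1(\phi)$, and for some $\sigma_0>0$
\[\|T_tf-Pf\|_{L^1(\phi)}\leq C\e^{-\sigma_0t}\|f\|_{L^1_3}.\]
\end{theorem}

The first main result answers the question of~\cite{BG2}. We write $u\asymp v$ when $u/v$ lies between two positive constants.

\begin{theorem}\label{th:endpoint}
Assume that
\be\label{as:int}
\int^\infty\frac{\d x}{x\,\min_{[x,2x]}B}<\infty.
\ee
Then $\phi(x)\asymp1+x$, and there is $\sigma>0$ such that for every $\alpha\geq1$
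\[\|T_tf-Pf\|_{L^1_\alpha}\leq C_\alpha\,\e^{-\sigma t}\|f\|_{L^1_\alpha}\qquad(t\geq0).\]
If $B(x)\geq B_0x^{\gamma_0}$ for large $x$, with $B_0,\gamma_0>0$, then moreover
\[\|T_tf-Pf\|_{L^1_\alpha}\leq C_\alpha\big(1+t^{-(\alpha-1)/\gamma_0}\big)\e^{-\sigma t}\|f\|_{L^1_1}\qquad(t>0).\]
\end{theorem}

The sharp condition involves the lifetime of a particle. Let $F(x)=\int_0^x\d y/\tau(y)$, and let $X(t,x)=F^{-1}(F(x)+t)$ be the growth flow. The time $\zeta$ at which a particle of initial size $x$ breaks has the law
\[\bP_x(\zeta>s)=\exp\Big(-\int_0^sB(X(u,x))\,\d u\Big).\]
We define
\[a(x)=\bE_x\big[\e^{-\lambda\zeta}\big],\qquad b(x)=\bE_x\big[\zeta\e^{-\lambda\zeta}\big],\qquad D(x)=\int_1^{\max(1,x)}b(y)\frac{\d y}y.\]

\begin{theorem}\label{th:main}
Assume that one of the following holds.
\begin{enumerate}
\item[(I)] $B(x)\to\infty$, and $B(x)\leq C_0B(y)$ for $x$ large and $x\leq y\leq2x$.
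\item[(II)] $B(x)\to\infty$, and $\wp(\d z)=p(z)\,\d z$, where $zp(z)$ is bounded and $p$ is bounded below by a positive constant on some interval.
\item[(III)] $\wp(\d z)=p(z)\,\d z$ with $c\,z^\nu\one_{z\leq z_0}\leq p(z)\leq Cz^\nu$, for some $c,C>0$, $\nu>-1$ and $z_0\in(0,1)$.
\end{enumerate}
Then the following statements are true.
\begin{enumerate}
\item If $b/a$ and $D$ are bounded, then $\|T_t-P\|_{\scrL(L^1(\phi))}\leq C\e^{-\sigma t}$ for some $C,\sigma>0$. Otherwise $\|T_t-P\|_{\scrL(L^1(\phi))}=2$ for all $t\geq0$.
\item Suppose that $b/a$ is bounded, which is automatic in cases (I) and (II). For every $\ep>0$ there are $C,\sigma>0$ such that
\[\|T_tf-Pf\|_{L^1(\phi)}\leq C\e^{-\sigma t}\|f\|_{L^1(\phi\,\e^{\ep D})}.\]
Conversely, if $f\in L^1(\phi)$ is nonnegative and $\|T_tf-Pf\|_{L^1(\phi)}$ decays exponentially, then $f\in L^1(\phi\,\e^{\ep D})$ for some $\ep>0$.
\end{enumerate}
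In case (I) one has $1+D(x)\asymp1+\int^x\frac{\d y}{yB(y)}$ for large $x$.
\end{theorem}

For regular rates the criterion can be read directly on $B$.

\begin{corollary}\label{cor:tests}
The semigroup converges to $P$ in the norm of $\scrL(L^1(\phi))$ if and only if
\begin{enumerate}
\item $\displaystyle\int^\infty\frac{\d x}{xB(x)}<\infty$, when $B$ is nondecreasing and $\wp$ is arbitrary;
\item $\displaystyle\int^\infty\min\Big(B(x),\frac1{B(x)}\Big)\frac{\d x}x<\infty$, when (III) holds and $B(y)\asymp B(x)$ for $x$ large and $x\leq y\leq2x$.
\end{enumerate}
\end{corollary}

\noindent Several remarks are in order.
\begin{enumerate}
\item The assumptions of the convergence theorem of~\cite{BG2} imply those of Theorem~\ref{th:endpoint}. The range~\eqref{eq:threshold} thus becomes $\alpha\geq1$, with a rate that does not depend on $\alpha$. No upper bound on $B$ at infinity is needed. When $\tau(x)=o(x)$ there are Lyapunov functions of linear growth, so the general criteria of~\cite{BCGM,VW} offer another approach to $\alpha=1$. They do not provide necessary conditions.
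\item Unboundedness of $B$ is not sufficient. If $B(x)\asymp(\log x)^r$ at infinity with $r>0$, the convergence is uniform exactly when $r>1$. For $r=1$, a nonnegative solution converges exponentially fast exactly when $\int^\infty f^{\rm in}\phi\,(\log x)^\ep\,\d x<\infty$ for some $\ep>0$.
\item Unboundedness of $B$ is not necessary either. For $\tau=1$, $\wp=2\,\d z$ and $B(x)=(1+x)^\gamma$ with $\gamma>-1$, the convergence is uniform if and only if $\gamma\neq0$. Thus the negative result of~\cite{BG1} does not extend to all bounded rates. For $\gamma<0$, a large particle contributes to the population mainly through its rare, very small fragments. The exponent $\gamma=0$ is also the one left out in~\cite{BCG}, where $\phi$ is estimated and a gap in $L^2(\phi/G)$ is proved for power-like coefficients.
\item Case (III) puts no condition on $\tau$ and $B$ beyond the standing ones. We do not obtain an explicit criterion for all kernels and all rates simultaneously. Section~\ref{sec:mitosis} shows that Theorem~\ref{th:main} is false without a restriction such as (I)--(III), and that the answer in general depends on the kernel.
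\end{enumerate}

We use the size-biased fragment of Bertoin and Watson~\cite{BW} and, as in~\cite{CGY}, its Doob transform by $\phi$. Integral tests like the first one in Corollary~\ref{cor:tests} are familiar for the entrance from infinity of time-changed L\'evy processes~\cite{FLZ,BDS}. Our process is not of that type, and its jump law involves the unknown function $\phi$. The main work is to estimate its descent time in spite of this.

Section~\ref{sec:semigroup} constructs the semigroup and proves Theorem~\ref{th:Perron}. Section~\ref{sec:asymptotic} contains the proofs of the main results, and Section~\ref{sec:mitosis} the counterexamples. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{The semigroup and the Perron eigenelements}\label{sec:semigroup}

\subsection{A probabilistic representation}

Under $\bP_x$, let $(Z_t)_{t\geq0}$ start from $x$, follow the flow $X$, and jump at rate $B(Z_t)$. At each jump it is multiplied by an independent factor with law $z\,\wp(\d z)$. The jump times are $\zeta=J_1<J_2<\cdots$. They do not accumulate, since $Z_t\leq X(t,x)$. Let $W_t$ be the product of the inverses of the factors drawn up to time $t$, so that
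\be\label{eq:W}
W_t=\frac x{Z_t}\exp\Big(\int_0^t\frac{\tau(Z_s)}{Z_s}\,\d s\Big)\geq1,
\ee
and set $M_tg(x)=\bE_x[W_tg(Z_t)]$. If $g\in C^1(0,\infty)$, and $g$ and $\tau g'$ are bounded on bounded sets, the compensation formula shows that
\be\label{eq:mart}
W_tg(Z_t)-\int_0^tW_s\,\cL g(Z_s)\,\d s\qquad\text{and}\qquad g(Z_t)-\int_0^t\cG g(Z_s)\,\d s
\ee
are martingales. Here $\cG g(x)=\tau(x)g'(x)+B(x)\int_0^1(g(zx)-g(x))z\,\wp(\d z)$.

For fixed jump times and factors, the map $x\mapsto Z_t$ is $C^1$ with positive derivative. By Fubini's theorem, $M_t\one_E=0$ almost everywhere whenever $E$ is Lebesgue-null. We may therefore define the solution to~\eqref{eq:GF} by $\langle f(t,\cdot),g\rangle=\langle f^{\rm in},M_tg\rangle$. Expanding in the number of jumps gives the Dyson-Phillips series, so this is the solution considered in~\cite[Section~2.3]{BG2}.

Two consequences of the hypotheses are used repeatedly. First, $X(s,x)\leq x\e^{\tau_1s}$ for $x\geq1$. Second, for every $k>0$ and all $x$ large enough (depending on $k$),
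\be\label{eq:tail}
\bP_x(\zeta>s)=\exp\Big(-\int_x^{X(s,x)}\frac B\tau\Big)\leq\Big(\frac x{X(s,x)}\Big)^k\qquad\text{for all }s\geq0.
\ee
Hence $\zeta$ is finite, and the growth factor $\rho=X(\zeta,x)/x$ satisfies $\bE_x\rho^k\to1$ as $x\to\infty$, for every $k$.

We write $V_\alpha(x)=1+x^\alpha$. For $\alpha>1$ we have $\wp_\alpha<1$, and {\bf(H$B$)} gives
\be\label{eq:Lyap}
\cL V_\alpha=\alpha\tau x^{\alpha-1}+B\big(\wp_0-1-(1-\wp_\alpha)x^\alpha\big)\leq-c_\alpha BV_\alpha+C_\alpha\one_{x\leq R_\alpha}
\ee
for suitable positive constants $c_\alpha,C_\alpha,R_\alpha$.

\subsection{The dual eigenfunction}

For $q\geq0$ and $x\geq0$, set
\[Q_qg(x)=\bE_x\big[\e^{-q\zeta}Kg(X(\zeta,x))\big]=\int_x^\infty\frac{B(y)}{\tau(y)}\,\e^{-\int_x^y\frac{q+B}\tau}Kg(y)\,\d y.\]

\begin{lemma}\label{lm:phi}
There are $\lambda>0$ and a positive function $\phi\in C[0,\infty)$ such that $\phi\leq CV_2$ and $Q_\lambda\phi=\phi$. In particular $\phi\in C^1(0,\infty)$ and $\cL\phi=\lambda\phi$.
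\end{lemma}

\begin{proof}
We work in the Banach lattice of continuous functions on $[0,\infty)$ with finite norm $\sup|g|/V_2$. Fix $r\in(\wp_2,1)$. Since $Q_0V_2=\wp_0+\wp_2x^2\bE_x\rho^2$, there is $R$ such that
\be\label{eq:QV}
Q_0V_2\leq rV_2\quad\text{on }[R,\infty).
\ee
Let $\chi$ be a continuous, compactly supported cutoff equal to $1$ on $[0,R]$. The identity $\tau(Q_qg)'=(q+B)Q_qg-BKg$ and Ascoli's theorem show that $\chi Q_q$ is compact, while $\|(1-\chi)Q_q\|\leq r$. So the spectrum of $Q_q$ outside the disc of radius $r$ consists of isolated poles.

The map $q\mapsto Q_q$ is norm continuous on $(0,\infty)$. The spectrum is upper semicontinuous and its isolated points are stable~\cite[Section~IV.3]{Kato}. Thus the maximum of $r$ and the spectral radius of $Q_q$ is continuous in $q>0$.

For large $q$, Dini's theorem and~\eqref{eq:QV} give $\|Q_q\|<1$. For small $q$, put $\eta=(\wp_0-1)/2>0$ and $g=(A-V_2)_+$. If $A$ is large, then on $\{V_2\leq A\}$
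\[Q_0g\geq A\wp_0-rV_2-C\geq(1+\eta)g+1.\]
By Dini's theorem, $Q_qg\geq(1+\eta)g$ for small $q$, and the spectral radius then exceeds $1$. Hence it equals $1$ for some $q=\lambda>0$. As $Q_\lambda$ is positive, $1$ is a pole of its resolvent, and the leading Laurent coefficient is a positive operator. Its range contains a nonzero fixed point $\phi\geq0$.

Since $\phi(x)\geq\e^{-\int_x^y(\lambda+B)/\tau}\phi(y)$ for $x\leq y$, the zero set of $\phi$ is empty or is a half-line $[x_1,\infty)$ with $x_1>0$. Suppose the latter, and let $x_2=\max(x_1,\inf\supp B)$. From $Q_\lambda\phi(x_2)=0$ we get $K\phi(x_2)=0$, so $\phi$ vanishes at some point below $x_2$. This forces $x_1<x_2=\inf\supp B$. But then $\tau\phi'=\lambda\phi$ on $(0,x_2)$, so $\phi\equiv0$, a contradiction.
\end{proof}

By~\eqref{eq:mart}, the process $\e^{-\lambda t}W_t\phi(Z_t)/\phi(x)$ is a positive martingale. It is the density of a new law $\hP_x$. Under $\hP_x$ the process follows the same flow and jumps at rate $BK\phi/\phi$. From $y$ it jumps to $zy$ with probability $\phi(zy)\wp(\d z)/K\phi(y)$. In particular
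\be\label{eq:hatzeta}
\hE_xg(\zeta)=\frac1{\phi(x)}\,\bE_x\big[g(\zeta)\,\e^{-\lambda\zeta}K\phi(X(\zeta,x))\big].
\ee
If $\mu=f\phi\,\d x$ is a probability measure, then $\phi\,T_tf$ is the density of $Z_t$ under $\hP_\mu$.

Let $H_R=\inf\{t\geq0:Z_t\leq R\}$. For $R\geq R_2$, the process $W_tV_2(Z_t)$ stopped at $H_R$ is a $\bP_x$-supermartingale by~\eqref{eq:Lyap}. Therefore $\hP_x(H_R>t)\leq C\e^{-\lambda t}V_2(x)/\phi(x)$, and $H_R$ is finite $\hP_x$-almost surely.

\subsection{Convergence from bounded sizes}

\begin{lemma}\label{lm:Doeblin}
For every $R>0$ there are $t\geq1$ and a nonzero measure $\mu_0$ such that $\hP_x(Z_t\in\cdot)\geq\mu_0$ for all $x\leq R$.
\end{lemma}

\begin{proof}
Since $W_t\geq1$ and $\phi\asymp1$ on bounded sets, it is enough to treat $\bP_x$. Take $x_*$ as in {\bf(Hm)}; in the first alternative, take any $x_*$ with $B(x_*)>0$.

Start from $x_*$ and let $\Theta$ be the time of first return to $x_*$. If the process jumps from $y$ to $zy<x_*$ and then returns with no other jump, then $\Theta=F(y)-F(zy)$. This expression has a nonzero derivative in $z$. In the second alternative of {\bf(Hm)}, it has a nonzero derivative in $y$ near $(x_*,z_*)$. In both cases the law of $\Theta$ has a nonzero absolutely continuous part. Its convolution square is then bounded below by a multiple of Lebesgue measure on some interval. So there is $t_0$ such that the sum of its convolution powers is bounded below in the same way on every compact subinterval of $[t_0,\infty)$.

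We may assume $R\geq x_*$. Fix $z_1<1$ with $\wp((0,z_1))>0$. From any $x\geq x_*$, with positive probability the first jump occurs before the size $x/\sqrt{z_1}$ and lands below $\sqrt{z_1}\,x$. By iteration, the process started from $R$ goes below $x_*$, and then hits $x_*$, with positive probability. From any $x\leq R$ it reaches $R$ by time $F(R)$ with probability at least $\e^{-\int_0^RB/\tau}$. Hence for some $t_1$, the probability of hitting $x_*$ before $t_1$ is bounded below for $x\leq R$.

Let $t=t_0+t_1+1$. Consider the events that the $n$-th return to $x_*$ occurs at a time $t-v\in[t-1,t]$ and is followed by no jump before $t$. They are disjoint, and summing over $n$ gives $\bE_xg(Z_t)\geq c\int_0^1g(X(v,x_*))\,\d v$ for $g\geq0$ and $x\leq R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Perron}]
The function $U=V_3/\phi$ tends to infinity, and~\eqref{eq:Lyap} gives $\hE_xU(Z_t)\leq\e^{-\lambda t}U(x)+C$. We use Harris's theorem in the form of~\cite{HM}. It concerns a Markov kernel $\Pi$ with $\Pi U\leq\gamma U+C$, $\gamma<1$, which is minorized by a nonzero measure on $\{U\leq r\}$ for some $r>2C/(1-\gamma)$. Such a kernel has a unique invariant probability, and $\Pi^n(x,\cdot)$ converges to it geometrically in total variation, with prefactor $O(1+U(x))$. With Lemma~\ref{lm:Doeblin}, this yields a probability $\pi$, invariant for all times by uniqueness, such that
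\be\label{eq:Harris}
\big\|\hP_x(Z_t\in\cdot)-\pi\big\|_{TV}\leq C\,U(x)\,\e^{-\sigma_0t}.
\ee
As a limit of absolutely continuous laws, $\pi$ has the form $G\phi\,\d x$. By~\eqref{eq:Lyap} and Fatou's lemma, $(1+B)G\in L^1_\alpha$ for every $\alpha$. We rescale $\phi$ so that $\int G=1$. The invariance of $\pi$ gives $\cL^*G=\lambda G$ in the sense of distributions. Integrating~\eqref{eq:Harris} against $|f|\phi$ gives the stated estimate.

Finally, let $S_t\leq T_t$ be the contribution of the paths with no jump. For $0\leq f\in C_c(0,\infty)$ we have $S_tf\to f$ as $t\to0$, and $\|T_tf-S_tf\|_{L^1(\phi)}=\|f\|_{L^1(\phi)}-\|S_tf\|_{L^1(\phi)}$. Strong continuity follows by density.
\end{proof}

\section{Asymptotic behavior}\label{sec:asymptotic}

\subsection{Reduction to the descent time}

\begin{lemma}\label{lm:two}
Suppose that $\|T_t-P\|_{\scrL(L^1(\phi))}<2$ for some $t$. Then $\sup_x\hE_xH_R<\infty$ for all large $R$, and there are $t',R'$ such that
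\be\label{eq:phiM}
\phi(x)\leq C\,M_{t'}\one_{(0,R']}(x)\qquad\text{for all }x>0.
\ee
\end{lemma}

\begin{proof}
Let the norm be at most $2-4\eta$ with $\eta>0$, and take $R$ with $\pi((R,\infty))\leq\eta$. Then $\hP_\mu(Z_t\leq R)\geq\eta$ for every absolutely continuous probability $\mu$. So $\hP_x(H_R\leq t)\geq\eta$ for almost every $x$. From any $x$, the flow reaches a nearby such point before the first jump with probability arbitrarily close to one. Hence $\hP_x(H_R\leq t')\geq\eta$ for every $x$, where $t'=t+1$. The Markov property gives $\hE_xH_R\leq t'/\eta$. Moreover $\hP_x(Z_{t'}\leq R')\geq\eta$ with $R'=X(t',R)$, which implies~\eqref{eq:phiM}.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\Delta\geq0$ be continuous and nondecreasing on $[0,\infty)$, with $\Delta(x)=O(\log x)$ at infinity. Assume that for some $R,q,A>0$ and all $x>R$
\be\tag{U}\label{U}
\hE_x\e^{qH_R}\leq A\,\e^{A\Delta(x)}.
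\ee
Then for every $\ep>0$ there are $C,\sigma>0$ with $\|T_tf-Pf\|_{L^1(\phi)}\leq C\e^{-\sigma t}\|f\|_{L^1(\phi\,\e^{\ep\Delta})}$. Assume in addition that for all $x>R$
\be\tag{L}\label{L}
\hE_xH_R\geq\Delta(x)/A-A.
\ee
Then every nonnegative $f\in L^1(\phi)$ for which $\|T_tf-Pf\|_{L^1(\phi)}$ decays exponentially lies in $L^1(\phi\,\e^{\ep\Delta})$ for some $\ep>0$. If $\Delta$ is unbounded, then $\|T_t-P\|_{\scrL(L^1(\phi))}=2$ for all $t$.
\end{proposition}

\begin{proof}
By the strong Markov property and~\eqref{eq:Harris},
\[\big\|\hP_x(Z_t\in\cdot)-\pi\big\|_{TV}\leq2\,\hP_x(H_R>t/2)+C\e^{-\sigma_0t/2}\leq C\e^{A\Delta(x)-ct}.\]
The left-hand side is also at most $2$. It is therefore at most $C\e^{\ep\Delta(x)-\ep ct/A}$ for $\ep\leq A$. Integration against $|f|\phi$ gives the first claim.

The tail bound provided by~\eqref{U} gives $\hE_xH_R^2\leq C(1+\Delta(x))^2$. With~\eqref{L}, we get for $w\geq R$
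\be\label{eq:Hw}
\hE_xH_w\geq\hE_xH_R-\sup_{y\leq w}\hE_yH_R\geq\Delta(x)/A-C(1+\Delta(w)).
\ee
If $\Delta$ is unbounded, this is unbounded in $x$ for every $w$, and Lemma~\ref{lm:two} gives the last claim.

Now take $t$ large and $w=\e^t$, so that $\Delta(w)\leq Ct$. By~\eqref{eq:Hw} there is a constant $A'$ such that $\Delta(x)\geq A't$ implies $\hE_xH_w\geq\Delta(x)/(2A)\geq2t$. Since $H_w\leq H_R$, the Paley-Zygmund inequality gives $\hP_x(H_w>t)\geq c$ for such $x$. If $\mu=f\phi\,\d x$ is a probability, we obtain
\[c\,\mu(\Delta\geq A't)\leq\hP_\mu(Z_t>\e^t)\leq\pi((\e^t,\infty))+\|T_tf-Pf\|_{L^1(\phi)}.\]
The first term on the right is $O(\e^{-t})$, because $\pi$ has a finite mean. If the second also decays exponentially, then $\Delta$ has an exponential moment under $\mu$.
\end{proof}

To check~\eqref{U} we use Khas'minskii's argument~\cite{Khas}. Let $\Gamma g(x)=\bE_x\int_0^{H_R}g(Z_s)\,\d s$, and let $\xi$ be a nonnegative function of $Z_{H_R}$. The Markov property gives $\bE_x[H_R^n\,\xi]=n!\,\Gamma^n(\bE_\cdot\,\xi)(x)$. Hence, if $g\geq1$ is finite and $q\,\Gamma g\leq g/2$ on $(R,\infty)$, then $H_R$ is finite and
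\be\label{eq:Khas}
\bE_x\big[\e^{qH_R}\xi\big]\leq2g(x)\sup_{y>R}\bE_y\,\xi\qquad(x>R).
\ee
The same argument applies to the mean lifetime $\theta(x)=\bE_x\zeta$. If $\theta\leq m$ on $[x,\infty)$, then $\bE_x\zeta^{n+1}\leq(n+1)!\,m^n\theta(x)$, so that
\be\label{eq:Khas2}
\bE_x\zeta^2\leq2m\,\theta(x),\qquad\bE_x\int_0^\zeta\e^{s/(2m)}\,\d s\leq2\,\theta(x).
\ee
All of this holds under $\hP_x$ too, with $\widehat\Gamma$ and $\widehat\theta(x)=\hE_x\zeta$ in place of $\Gamma$ and $\theta$.

\subsection{Rates that tend to infinity}

In this subsection $B(x)\to\infty$, so $\theta(x)\to0$. We estimate the descent time under $\bP_x$, whose jump law is explicit, and then change measure. Fix $R_0\geq1$ such that $B\geq1$ and $\tau(x)/x\leq(1-\wp_2)B(x)/2$ on $[R_0,\infty)$. Let $\omega(u)=u/(1+u)^2$.

\begin{lemma}\label{lm:Green}
There is $C_1$ such that for all $x>R\geq R_0$ and $w>0$
\[\bE_x\int_0^{H_R}B(Z_s)\,\omega(Z_s/w)\,\d s\leq C_1\min(1,x/w),\qquad\bE_x\big[Z_{H_R}^{-1}\,;\,H_R<\infty\big]\leq\frac{C_1}R.\]
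\end{lemma}

\begin{proof}
Let $g(y)=y/(y+w)$. Then $yg'(y)=\omega(y/w)$ and $g(y)-g(zy)\geq(1-z)\,\omega(y/w)$. So $\cG g(y)\leq-\frac12(1-\wp_2)B(y)\,\omega(y/w)$ for $y\geq R_0$, and the first bound follows from~\eqref{eq:mart}. For $q\geq0$, the compensation formula gives
\be\label{eq:comp}
\bE_x\big[\e^{-qH_R}Z_{H_R}^{-1}\,;\,H_R<\infty\big]\leq\wp_0\,\bE_x\int_0^{H_R}\e^{-qs}\,\frac{B(Z_s)}{Z_s}\,\d s.
\ee
Since $1/y\leq4\,\omega(y/R)/R$ for $y\geq R$, the second bound follows from the first with $w=R$.
\end{proof}

We now choose a function $\vartheta$ on $[R_0,\infty)$. In case (II) we take $\vartheta=\theta$. In case (I), and for Theorem~\ref{th:endpoint}, we take $\vartheta(x)=1/\min_{[x,2x]}B$. Either way $\vartheta(x)\to0$, and we set
\[\Delta(x)=\int_{R_0}^{\max(x,R_0)}\vartheta(y)\frac{\d y}y=o(\log x).\]
The next lemma does not use the regularity of $B$ required in (I).

\begin{lemma}\label{lm:upper}
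There is $R\geq2R_0$ such that $H_R$ is finite $\bP_x$-almost surely and~\eqref{U} holds. Moreover
\be\label{eq:phibounds}
c\,\e^{-C\Delta(x)}\leq\phi(x)/x\leq C\,\e^{C\Delta(x)}\qquad(x>R).
\ee
\end{lemma}

\begin{proof}
Let $g=\e^{A\Delta}$, with $A$ to be chosen. Take $R\geq\max(2R_0,R_2)$ so large that $A\vartheta\leq1/2$ and $\theta\leq\min(1/A,1/\tau_1)$ on $[R/2,\infty)$. Then $g(y)\leq(y/w)^{1/2}g(w)$ for $y\geq w\geq R/2$. We claim that for $x>R$
\be\label{eq:claim}
\Gamma g(x)\leq2\theta(x)g(x)+C\,\bE_x\int_0^{H_R}B(Z_s)\int_{R/2}^\infty\omega(Z_s/w)\,\vartheta(w)g(w)\frac{\d w}w\,\d s,
\ee
with $C$ independent of $A$ and $R$.

Suppose first that $\vartheta(x)=1/\min_{[x,2x]}B$. For $y>R$ and $w\in[y/2,y]$ we have $B(y)\vartheta(w)\geq1$, $\omega(y/w)\geq2/9$ and $g(w)\geq g(y)/\sqrt2$. Integrating over these $w$ with $y=Z_s$ gives~\eqref{eq:claim}.

In case (II), we split $[0,H_R]$ into lifetimes. By~\eqref{eq:Khas2}, a lifetime started at $w>R$ contributes at most $g(w)\,\bE_w\int_0^\zeta\e^{\tau_1s/2}\d s\leq2\theta(w)g(w)$. After a jump from $y$, the new size $w<y$ has a density at most $C/y\leq4C\,\omega(y/w)/w$. The compensation formula then gives~\eqref{eq:claim}.

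By Lemma~\ref{lm:Green} and~\eqref{eq:claim},
\[\Gamma g(x)\leq\frac2Ag(x)+C\int_{R/2}^x\vartheta g\,\frac{\d w}w+\frac C{A}\,g(x)\int_x^\infty\Big(\frac xw\Big)^{1/2}\frac{\d w}w\leq\frac{C'}A\,g(x),\]
where $C'$ does not depend on $A$. Choose $A=2C'(\tau_1+1)$. Then~\eqref{eq:Khas} and Lemma~\ref{lm:Green} yield
\be\label{eq:expmom}
\bE_x\big[\e^{(\tau_1+1)H_R}\big(1+Z_{H_R}^{-1}\big)\big]\leq C\e^{A\Delta(x)}.
\ee

Before $H_R$ we have $0\leq\tau(Z_s)/Z_s\leq\tau_1$. By~\eqref{eq:W}, the density $\Lambda$ of $\hP_x$ with respect to $\bP_x$, for the process stopped at $H_R$, satisfies
\be\label{eq:density}
c\,\frac x{\phi(x)}\,\e^{-\lambda H_R}\leq\Lambda\leq C\,\frac x{\phi(x)}\,\frac{\e^{\tau_1H_R}}{Z_{H_R}}.
\ee
We have $\bE_x\Lambda=1$, since $H_R$ is finite under $\hP_x$. Together with~\eqref{eq:expmom} and Jensen's inequality, this gives~\eqref{eq:phibounds}. Finally~\eqref{eq:phibounds}, \eqref{eq:expmom} and~\eqref{eq:density} give $\hE_x\e^{H_R}\leq C\e^{C\Delta(x)}$.
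\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:endpoint}]
Condition~\eqref{as:int} implies $B\to\infty$, because $\vartheta(w)\geq1/B(y)$ for $w\in[y/2,y]$. It also says that $\Delta$ is bounded. Lemma~\ref{lm:upper} and Proposition~\ref{prop:criterion} thus give $\phi(x)\asymp1+x$ and the result for $\alpha=1$, with some rate $\sigma>0$.

Let $\alpha>1$. Since $B\to\infty$, \eqref{eq:Lyap} gives $\cL V_\alpha\leq-2\sigma V_\alpha+C\phi$, and so
\[\|T_tf\|_{L^1(V_\alpha)}\leq\e^{-2\sigma t}\|f\|_{L^1(V_\alpha)}+C\|f\|_{L^1(\phi)}.\]
The numbers $u_n=\|T_nf-Pf\|_{L^1(V_\alpha)}$ therefore satisfy $u_{n+1}\leq\e^{-2\sigma}u_n+C\e^{-\sigma n}\|f\|_{L^1(\phi)}$. Hence $u_n\leq C\e^{-\sigma n}\|f\|_{L^1_\alpha}$, and the same bound follows for real times.

Suppose now that $B(x)\geq B_0x^{\gamma_0}$ for large $x$. Let $U=V_\alpha/\phi\asymp(1+x)^{\alpha-1}$ and $m(t)=\hE_xU(Z_t)$. By~\eqref{eq:Lyap} and Jensen's inequality, $m'\leq C-c\,m^{1+\gamma_0/(\alpha-1)}$. Thus $m(t)\leq C(1+t^{-(\alpha-1)/\gamma_0})$, whatever the value of $m(0)$. This bounds the norm of $T_t:L^1_1\to L^1_\alpha$. To conclude, write $T_t-P=T_s(T_{t-s}-P)$ with $s=\min(t,1)$.
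\end{proof}

We keep $R$ as in Lemma~\ref{lm:upper} and turn to~\eqref{L}. The change of measure costs a factor $\e^{C\Delta}$. So we need a Laplace estimate whose exponent grows linearly in $q$.

\begin{lemma}\label{lm:Laplace}
In cases (I) and (II), there is $c>0$ such that for every $q>0$
\[\bE_x\e^{-qH_w}\leq C_q\,\e^{-cq(\Delta(x)-\Delta(w))}\qquad\text{for all }x,w\geq R.\]
\end{lemma}

\begin{proof}
Let $L$ be large and independent of $q$. Put $I_j=(L^{j-1},L^j]$, $H_{(j)}=H_{L^j}$ and $d_j=\int_{I_j}\vartheta(y)\,\d y/y$, so that $d_j\to0$. We only consider indices with $L^{j-3}\geq R$. We say that $j$ is \emph{skipped} if $Z_{H_{(j)}}\notin I_j$.

\medskip\noindent{\bf Step 1:} \emph{Few blocks are skipped.} We claim that for a finite set $E$ of indices and $x>L^{\max E-1}$,
\be\label{eq:skip}
\bP_x(\text{every }j\in E\text{ is skipped})\leq2^{-|E|}.
\ee
We argue by induction on $|E|$. Let $j=\max E$. If $x\in I_j$, the probability is zero. Otherwise Lemma~\ref{lm:Green} and Markov's inequality give $\bP_x(Z_{H_{(j)}}\in I_{j-i})\leq C_1L^{-i}$ for $i\geq1$. At least $|E|-i$ elements of $E$ are at most $j-i$. By the strong Markov property, the probability in~\eqref{eq:skip} is at most $\sum_{i\geq1}C_1L^{-i}2^{i-|E|}$. This is at most $2^{-|E|}$ if $L$ is large.

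\medskip\noindent{\bf Step 2:} \emph{The time spent after entering a block.} We show that there is $c_1>0$, independent of $q$, such that for $j\geq j(q)$ and $x\in I_j$
\be\label{eq:block}
1-\bE_x\e^{-2qH_{(j-3)}}\geq c_1q\,d_{j+\iota},
\ee
where $\iota=2$ in case (I) and $\iota=-2$ in case (II).

In case (I), the flow stays in $I_j\cup I_{j+1}$ for a time at least $(\log L)/\tau_1$. On this set $B\leq C/\vartheta(y)$ for every $y\in I_{j+2}$, so $B\leq C/d_{j+2}$. Hence $\bP_x(\zeta>d_{j+2})\geq\e^{-C}$ for large $j$. Since $H_{(j-3)}\geq\zeta$, we get~\eqref{eq:block} as soon as $2qd_{j+2}\leq1$.

In case (II), the logarithmic jump size $-\log z$ has a density bounded below on some interval $[\xi_0-\delta,\xi_0+\delta]$ with $0<\delta<\xi_0$. If $L$ is large, there is $n_0$ such that every number in $[\log L,3\log L]$ equals $n\xi$ for some $n\leq n_0$ and $|\xi-\xi_0|\leq\delta/2$. Given $y\in I_{j-2}$, write $\log(x/y)=n\xi$ in this way, and let $\eta=\delta/(4n_0)$.

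Consider the event that the first $n-1$ logarithmic jumps are within $\eta$ of $\xi$, and that the first $n$ growth factors are at most $\e^\eta$. By~\eqref{eq:tail}, its probability is bounded below, uniformly in $x$, $y$ and large $j$. On this event the process stays above $y$ before $J_n$, and $\log(Z_{J_n-}/y)$ is within $\delta$ of $\xi_0$. Consequently
\[\sum_{n=1}^{n_0}\bP_x\big(Z_{J_n}\in\d y,\ J_n<H_{(j-3)}\big)\geq c\,\frac{\d y}y\qquad\text{on }I_{j-2}.\]
On $\{J_n<H_{(j-3)}\}$ we have $H_{(j-3)}\geq J_{n+1}-J_n$. Therefore
\[n_0\big(1-\bE_x\e^{-2qH_{(j-3)}}\big)\geq c\int_{I_{j-2}}\bE_y\big[1-\e^{-2q\zeta}\big]\frac{\d y}y.\]
By~\eqref{eq:Khas2}, $\bE_y[1-\e^{-2q\zeta}]\geq2q\theta(y)-2q^2\bE_y\zeta^2\geq q\theta(y)$ for large $y$. This proves~\eqref{eq:block}.

\medskip\noindent{\bf Step 3:} \emph{Conclusion.} Consider the indices $j\geq j(q)$ with $L^{j-3}\geq w$ and $L^j\leq x$. One of their residue classes modulo $3$, which we call $E$, satisfies
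\[\sum_{j\in E}d_{j+\iota}\geq\tfrac13\big(\Delta(x)-\Delta(w)\big)-C_q.\]
The time intervals $[H_{(j)},H_{(j-3)}]$, $j\in E$, do not overlap and lie in $[0,H_w]$. Let $Y_j=\e^{-2q(H_{(j-3)}-H_{(j)})}$, and let $m_j$ be its conditional expectation given the past at time $H_{(j)}$. Then $\bE_x\prod_EY_j/m_j=1$. With $\ep_j=c_1qd_{j+\iota}\leq1$, Step~2 gives $m_j\leq1-\ep_j+\ep_j\one_{\{j\text{ skipped}\}}$. We apply the Cauchy-Schwarz inequality, expand the product, and use~\eqref{eq:skip}:
\[\big(\bE_x\e^{-qH_w}\big)^2\leq\Big(\bE_x\prod_{j\in E}Y_j^{1/2}\Big)^2\leq\bE_x\prod_{j\in E}m_j\leq\prod_{j\in E}\Big(1-\frac{\ep_j}2\Big).\]
The lemma follows with $c=c_1/12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} in cases (I) and (II)]
In~\eqref{eq:comp}, we split the integral according to the interval $(2^{i-1}R,2^iR]$ that contains $Z_s$. The process cannot be in this interval before $H_{2^iR}$. The strong Markov property and Lemmas~\ref{lm:Green} and~\ref{lm:Laplace} give
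\[\bE_x\big[\e^{-qH_R}Z_{H_R}^{-1}\big]\leq C\sum_{i\geq1}2^{-i}\,\bE_x\e^{-qH_{2^iR}}\leq C_q\,\e^{-cq\Delta(x)}\sum_{i\geq1}2^{-i}\e^{cq\Delta(2^iR)}.\]
The last series converges because $\Delta(2^iR)=o(i)$. By~\eqref{eq:density} and~\eqref{eq:phibounds},
\[\hE_x\e^{-(q+\tau_1)H_R}\leq C_q\,\e^{(C-cq)\Delta(x)},\]
where $C$ and $c$ do not depend on $q$. Taking $q=(C+1)/c$ and using Jensen's inequality, we obtain~\eqref{L}.

It remains to compare $\Delta$ with $D$. We have $a(x)\to1$, so $b/a$ is bounded. By~\eqref{eq:Khas2}, $0\leq\theta-b\leq\lambda\,\bE_x\zeta^2=o(\theta)$. Hence $1+D\asymp1+\Delta$ in case (II).

In case (I) we have $\vartheta\asymp1/B$, and we claim that $c/B(2x)\leq\theta(x)\leq C/B(x)$ for large $x$. The lower bound holds because $B(X(s,x))\leq C_0B(2x)$ for $s\leq(\log2)/\tau_1$. For the upper bound, \eqref{eq:tail} shows that the mean time spent in $[2^mx,2^{m+1}x]$ before $\zeta$ is at most $2^{-mk}C_0^{m+1}/B(x)$. This is summable in $m$ when $2^k>C_0$. So again $1+D\asymp1+\Delta$.

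Thus~\eqref{U} and~\eqref{L} hold with $D$ in place of $\Delta$, and Proposition~\ref{prop:criterion} gives all the claims.
\end{proof}

\subsection{Power-like kernels}

We now assume (III). The potential $\tau(x)/x-\lambda$ can no longer be treated as a perturbation, and we work directly under $\hP_x$. Let $\kappa=\nu+1$ and $\Phi(x)=\int_0^x\phi(y)y^\nu\,\d y$. Then
\be\label{eq:KPhi}
c\,x^{-\kappa}\Phi(z_0x)\leq K\phi(x)\leq C_2\,x^{-\kappa}\Phi(x).
\ee
Fix $k>\max(2C_2,\kappa+2)$. The results below hold for every large enough $R$.

\begin{lemma}\label{lm:Harnack}
For $y\geq x\geq R$ one has $\Phi(y)\leq(y/x)^k\Phi(x)$, and
\[K\phi(x)\asymp x^{-\kappa}\Phi(x),\qquad\phi(x)\asymp a(x)K\phi(x),\qquad\frac{x\Phi'(x)}{\Phi(x)}\asymp a(x).\]
\end{lemma}

\begin{proof}
From $\phi=Q_\lambda\phi$ and~\eqref{eq:KPhi} we get $y\Phi'(y)=y^\kappa\phi(y)\leq C_2\,\bE_y\Phi(\rho y)$. The function $\Psi(y)=y^{-k}\Phi(y)$ tends to zero at infinity, because $\phi\leq CV_2$. Let $x$ be so large that $\bE_y\rho^k\leq2$ for $y\geq x$, and let $y$ maximize $\Psi$ on $[x,\infty)$. Then
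\[y\Phi'(y)\leq C_2\Phi(y)\,\bE_y\rho^k<k\Phi(y).\]
So $\Psi'(y)<0$, which forces $y=x$. Hence $\Psi$ is eventually nonincreasing. With~\eqref{eq:KPhi}, this proves the first two claims, and also that
\be\label{eq:Kdoubling}
c\,(y/x)^{-k}\leq K\phi(y)/K\phi(x)\leq C\,(y/x)^k\qquad(y\geq x\geq R).
\ee

The ratio $\phi(x)/a(x)$ is the mean of $K\phi(\rho x)$ when the law of $\zeta$ is tilted by $\e^{-\lambda\zeta}/a(x)$. This weight is decreasing in $\zeta$, so tilting makes $\zeta$ stochastically smaller. The tilted mean of $\rho^k$ is thus at most $2$, and by Jensen's inequality that of $\rho^{-k}$ is at least $1/2$. Now~\eqref{eq:Kdoubling} gives $\phi\asymp aK\phi$, and the last claim follows.
\end{proof}

\begin{lemma}\label{lm:lifetime}
The function $\widehat\theta$ is bounded on $[R,\infty)$ if and only if $b/a$ is. In that case $\widehat\theta\asymp b/a$ on $[R,\infty)$.
\end{lemma}

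\begin{proof}
Write $x_s=X(s,x)$. Let $u_x$ be the survival function of $\zeta$ for the tilted law, and $\widehat u_x$ the one for $\hP_x$. By the Markov property and~\eqref{eq:hatzeta},
\[u_x(s)=\e^{-\lambda s}\,\bP_x(\zeta>s)\frac{a(x_s)}{a(x)},\qquad\widehat u_x(s)=\e^{-\lambda s}\,\bP_x(\zeta>s)\frac{\phi(x_s)}{\phi(x)}.\]
Their integrals over $(0,\infty)$ are $b(x)/a(x)$ and $\widehat\theta(x)$. Both functions are nonincreasing and multiplicative, in the sense that $u_x(s+s')=u_x(s)u_{x_s}(s')$. So the integral of either one is bounded for $x\geq R$ exactly when that function tends to zero as $s\to\infty$, uniformly in $x\geq R$.

By Lemma~\ref{lm:Harnack} and~\eqref{eq:Kdoubling}, the ratio $\widehat u_x(s)/u_x(s)$ lies between $c(x_s/x)^{-k}$ and $C(x_s/x)^k$. By~\eqref{eq:tail}, $u_x(s)\leq\bP_x(\zeta>s)\leq(x_s/x)^{-2k}$. Hence $c\,u_x^{3/2}\leq\widehat u_x\leq C\,u_x^{1/2}$, which proves the equivalence.

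When the integrals are bounded, multiplicativity gives $\int_1^\infty u_x\leq Cu_x(1)\leq C\int_0^1u_x$, and likewise for $\widehat u_x$. On $[0,1]$ we have $u_x\asymp\widehat u_x$, since $x_s/x\leq\e^{\tau_1}$.
\end{proof}

For $x>R$, define $N$ by $J_N=H_R$, and let $y_n=Z_{J_n-}$ be the size just before the $n$-th jump. By Lemma~\ref{lm:Harnack}, the law $\widehat K(y,\d w)$ of the size just after a jump from $y>R$ satisfies
\be\label{eq:landing}
c\,\one_{w\leq z_0y}\frac{\Phi'(w)}{\Phi(y)}\,\d w\leq\widehat K(y,\d w)\leq C\,\one_{w<y}\frac{\Phi'(w)}{\Phi(y)}\,\d w.
\ee

\begin{lemma}\label{lm:crossing}
For $x>R$ and $w\geq R$, the quantity $\cN(x,w)=\hE_x\sum_{n\leq N}\one_{y_n>w}\frac{\Phi(w)}{\Phi(y_n)}$ satisfies
\[c\,\one_{w<x}\leq\cN(x,w)\leq C\min(1,x/w).\]
\end{lemma}

\begin{proof}
If $w<x$, some jump of index $n\leq N$ goes from above $w$ into $(0,w]$. By~\eqref{eq:landing}, the mean number of such jumps is at most $C\cN(x,w)$. This is the lower bound.

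For the upper bound, let $U(y)=y^{k+1}/K\phi(y)$. If $R$ is large, then $\bE_x\rho^{k+1}\leq1/\wp_{k+1}$ for $x>R$. By~\eqref{eq:hatzeta} and the monotonicity of the tilting,
\[\hE_xU(y_1)=\frac{x^{k+1}}{\phi(x)}\,\bE_x\big[\e^{-\lambda\zeta}\rho^{k+1}\big]\leq\frac{a(x)\,x^{k+1}}{\wp_{k+1}\,\phi(x)}\leq CU(x).\]
We integrate the first inequality against the jump law $\phi(zy)\wp(\d z)/K\phi(y)$, with $x=zy$, and use $a\leq1$. This shows that $U(y_n)\one_{n\leq N}$ is a supermartingale. By~\eqref{eq:Kdoubling}, $U(y)\geq c(y/x)U(x)$ for $y\geq x$. The maximal inequality gives
\be\label{eq:max}
\hP_x\Big(\max_{n\leq N}y_n>w\Big)\leq C_3\min(1,x/w).
\ee

Choose $\delta\leq z_0$ with $C_3\delta\leq1/2$, and count the jumps of index $n\leq N$ that go from above $w$ into $(0,\delta w]$. By~\eqref{eq:max}, each is followed by another with conditional probability at most $1/2$. Their mean number is thus at most $2C_3\min(1,x/w)$. By~\eqref{eq:landing} it is at least $c\,\cN(x,w)\,\Phi(\delta w)/\Phi(w)$. Finally $\Phi(\delta w)\geq c\,\Phi(w)$ by Lemma~\ref{lm:Harnack}.
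\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} in case (III)]
The function $b/a$ is locally bounded. If it is unbounded, Lemma~\ref{lm:lifetime} shows that $\hE_xH_R\geq\widehat\theta(x)$ is unbounded on $(R,\infty)$ for every large $R$. Lemma~\ref{lm:two} then gives $\|T_t-P\|_{\scrL(L^1(\phi))}=2$.

Assume now that $b/a$ is bounded. Lemmas~\ref{lm:Harnack} and~\ref{lm:lifetime} give
\be\label{eq:key}
\widehat\theta(w)\,\frac{\Phi'(w)}{\Phi(w)}\asymp\frac{b(w)}w\qquad(w\geq R).
\ee
Set $\ell g(w)=\hE_w\int_0^\zeta g(Z_s)\,\d s$. Splitting $[0,H_R]$ into lifetimes, we have
\be\label{eq:decomp}
\widehat\Gamma g(x)=\ell g(x)+\hE_x\sum_{n\leq N}\int_{w>R}\ell g(w)\,\widehat K(y_n,\d w).
\ee
Take first $g=1$, and recall that $b\leq1/\lambda$. By~\eqref{eq:landing}, Lemma~\ref{lm:crossing} and~\eqref{eq:key}, for $x>R/z_0$,
\[\hE_xH_R\geq c\int_R^{z_0x}\widehat\theta(w)\,\cN(x,w/z_0)\frac{\Phi'(w)}{\Phi(w/z_0)}\,\d w\geq c\int_R^{z_0x}b(w)\frac{\d w}w\geq cD(x)-C.\]
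This gives~\eqref{L} with $\Delta=D$.

Take next $g=\e^{\ep D}$, so that $g(y)\leq(y/w)^{\ep/\lambda}g(w)$ for $y\geq w$. If $\ep\leq\lambda/2$ is small enough, \eqref{eq:Khas2} gives $\ell g\leq2\widehat\theta g$ on $[R,\infty)$. The upper bounds in~\eqref{eq:landing} and Lemma~\ref{lm:crossing}, with~\eqref{eq:key} and~\eqref{eq:decomp}, yield
\[\widehat\Gamma g(x)\leq Cg(x)+C\int_R^\infty\min(1,x/w)\,b(w)g(w)\frac{\d w}w\leq C\Big(1+\frac1\ep+\frac2\lambda\Big)g(x).\]
By~\eqref{eq:Khas}, condition~\eqref{U} holds with $\Delta=D$ for small $q$. Proposition~\ref{prop:criterion} concludes the proof.
\end{proof}

\subsection{Proof of the explicit tests}

\begin{proof}[Proof of Corollary~\ref{cor:tests}]
(1) If $B$ is nondecreasing and unbounded, we are in case (I). If $B$ is bounded, the integral diverges, and by Lemma~\ref{lm:two} it suffices to contradict~\eqref{eq:phiM}. That inequality would give
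\[\phi(x)\leq C\sum_{n\geq0}\frac{(t'\|B\|_\infty)^n}{n!}\,\wp^{\otimes n}\big(z_1\cdots z_n\leq R'/x\big)\xrightarrow[x\to\infty]{}0.\]
So $\phi$ would attain its maximum at some $x_1\geq0$, and $\phi=Q_\lambda\phi$ would force $\wp_0a(x_1)\geq1$. The function $a$ is nondecreasing because $B$ is. Hence $Q_\lambda1=\wp_0a\geq1$ on $[x_1,\infty)$.

Take $R\geq x_1$ satisfying~\eqref{eq:QV}, and let $\psi=\phi+\ep V_2$. If $\psi$ attained its minimum at some $y>R$, we would have $\psi(y)>Q_\lambda\psi(y)\geq\psi(y)$. So $\psi\geq\min_{[0,R]}\phi$ everywhere. Letting $\ep\to0$ shows that $\phi$ is bounded below by a positive constant, a contradiction.

(2) By Theorem~\ref{th:main}, it is enough to prove that for $i\in\{0,1\}$ and large $x$
\[\bE_x\big[\zeta^i\e^{-\lambda\zeta}\big]=\int_0^\infty s^i\e^{-\lambda s}B(X(s,x))\,\bP_x(\zeta>s)\,\d s\asymp\frac{B(x)}{(1+B(x))^{i+1}}.\]
Let $C_0^{-1}\leq B(y)/B(x)\leq C_0$ for $x\leq y\leq2x$. The lower bound follows by keeping only the times $s\leq(\log2)/(\tau_1(1+B(x)))$. For the upper bound, consider the times at which $X(s,x)\in[2^mx,2^{m+1}x]$. There $B(X(s,x))\leq C_0^{m+1}B(x)$. The geometric mean of~\eqref{eq:tail}, with exponent $2k$, and of the direct bound on the survival probability gives
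\[\bP_x(\zeta>s)\leq2^{-mk}\exp\big(-sB(x)/(2C_0^{m+1})\big).\]
These times therefore contribute at most $C\,2^{-mk}C_0^{3m}B(x)(1+B(x))^{-i-1}$. This is summable in $m$ when $2^k>C_0^3$.
\end{proof}

\section{About the role of the kernel}\label{sec:mitosis}

We finally show that the alternative (I)--(III) cannot be dropped from Theorem~\ref{th:main}. A similar lattice obstruction is known for perpetual integrals of L\'evy processes~\cite{KS}.

\begin{proposition}\label{prop:mitosis}
Let $\tau=1$ and $\wp=2\delta_{1/2}$. Assume that for all large integers $m$, the function $B$ equals a constant $\beta_m>0$ on $[2^m,2^m+m]$. If $\sum_m1/(1+\beta_m)=\infty$, then $\|T_t-P\|_{\scrL(L^1(\phi))}=2$ for all $t\geq0$.
\end{proposition}

\begin{proof}
We again contradict~\eqref{eq:phiM}. Fix a large $m_1\geq t'$ with $2^{m_1}>R'$, and start the process from $2^n$ with $n>m_1$. Up to time $t'$, the size after $i$ jumps lies in $[2^{n-i},2^{n-i}+t']$. To be below $R'$ at time $t'$, the process must make successive jumps with rates $\beta_n,\dots,\beta_{m_1}$. Each of them doubles $W$. The conditional mean of the later factors of $W_{t'}$ is bounded independently of $n$. The exponential Markov inequality with parameter $\lambda+1$ thus gives
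\[M_{t'}\one_{(0,R']}(2^n)\leq C\,2^n\prod_{m=m_1}^n\frac{\beta_m}{\beta_m+\lambda+1}.\]

Let $\phi_m$ be the minimum of $\phi$ on $[2^m,2^m+m/2]$. In the identity $\phi=Q_\lambda\phi$, keeping only the event $\zeta\leq m/2-1$ gives
\[\phi_m\geq\frac{2\beta_m}{\beta_m+\lambda}\big(1-\e^{-\lambda(m/2-1)}\big)\phi_{m-1}.\]
Hence $\phi(2^n)\geq c\,2^n\prod_{m=m_1}^n\beta_m/(\beta_m+\lambda)$, and
\[\frac{M_{t'}\one_{(0,R']}(2^n)}{\phi(2^n)}\leq C\prod_{m=m_1}^n\Big(1-\frac1{\beta_m+\lambda+1}\Big)\xrightarrow[n\to\infty]{}0.\qedhere\]
\end{proof}

Here are two positive continuous rates to which the proposition applies.
\begin{enumerate}
\item Take $\beta_m=m$. For large $x$, let $B(x)\geq\log x$, with $B(x)=x$ at distance at least $1$ from the intervals $[2^m,2^m+m]$. Then $B\to\infty$, so $b/a$ is bounded. Moreover $b(x)\leq\theta(x)\leq1/x+\e^{-x}$ outside a set of finite measure for $\d x/x$, so $D$ is bounded. The regularity of $B$ in case (I) is therefore needed.
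\item Take $\beta_m=2^{-m/2}$ and $B(x)\asymp x^{-1/2}$ at infinity. By the proof of Corollary~\ref{cor:tests}, $b/a$ and $D$ are again bounded. The assumption $B\to\infty$ in case (I) is therefore needed too.
\end{enumerate}
These bounds on $b/a$ and $D$ hold for every value of $\lambda>0$. For the same two rates and the uniform kernel $\wp=2\,\d z$, Theorem~\ref{th:main} thus gives uniform exponential convergence. It follows that no condition on $\tau$ and $B$ alone can characterize uniform convergence in $L^1(\phi)$ for all kernels.

\end{document}
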